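\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsfonts,amsthm,indentfirst}
\usepackage{geometry}

\def\ad{\mathop{\mathrm{ad}}}
\def\Hom{\mathrm{Hom}}
\def\gl{\mathfrak{gl}}

\begin{document}

\begin{center}
{\Large Nonsingular systems of equations over Lie algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that the Lie analogue of the Kervaire---Laudenbach---Howie conjecture fails over
every field, and we describe the obstruction.
All nonsingular linear systems over a Lie algebra $L$ are solvable in an overalgebra
if and only if $L$ is locally indicable.
For arbitrary nonsingular systems we prove the same criterion when $U(L)$ is an Ore domain,
in particular when $L$ has subexponential growth.
For a finite-dimensional $L$ the criterion says that $L$ is solvable.
In general, the obstruction is a perfect ideal which contains all finitely generated
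perfect subalgebras and vanishes in the Cohn localization of $U(L)$.
\end{abstract}

\section{Introduction}

A system of equations over a group $G$ is called nonsingular if the rows of its matrix
of exponent sums are linearly independent. It is solvable over $G$ if it has a solution
in some group containing~$G$. The conjecture that every nonsingular system over every group
is solvable is attributed to M.~Kervaire and F.~Laudenbach for one equation
and to J.~Howie~\cite{Howie} for systems.

In 1962, M.~Gerstenhaber and O.~Rothaus~\cite{GR} proved it for finite groups.
In 1981, J.~Howie~\cite{Howie} proved it for locally indicable groups by means of towers
of infinite cyclic coverings.
In 1983, S.~Gersten~\cite{Gersten} and J.~Howie with H.~Schneebeli~\cite{HS}
related local indicability to a property of maps between free modules
that goes back to R.~Strebel~\cite{Strebel}.
In 2008, V.~Pestov~\cite{Pestov} observed that the argument of~\cite{GR}
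extends to hyperlinear groups.
In 2024, A.~Klyachko, M.~Mikheenko and V.~Roman'kov~\cite{KMR} studied
when a system over a solvable group has a solution in a solvable group.

For Lie algebras the case of one equation is classical. In 1962, L.A.~Bokut~\cite{Bokut}
embedded every Lie algebra into one in which each nontrivial equation has a solution.
Over a nilpotent Lie algebra, a nonsingular system can be solved in the algebra itself
by successive approximation.
In 2026, A.~Klyachko, M.~Mikheenko and A.~Olshanskii~\cite{KMO} studied solvability of
unimodular equations inside a given group or Lie algebra.
We are concerned with solutions in overalgebras, and we have not found the following
problem answered in the literature.

Fix a field $\Bbbk$. Let $L$ be a Lie algebra, $F(Z)$ the free Lie algebra on a set $Z$
of unknowns, and $L*F(Z)$ their free product.
The {\it linear part} $\bar w$ of $w\in L*F(Z)$ is its image under the homomorphism
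onto the abelian algebra $\Bbbk Z$ which kills $L$ and fixes~$Z$.
A system of equations $w_i=0$ is {\it nonsingular} if the $\bar w_i$ are linearly independent.
It is {\it solvable over} $L$ if it has a solution in a Lie algebra containing~$L$.

{\bf Problem 1}.
a) Is every nonsingular system over every Lie algebra solvable over it?

b) Describe the Lie algebras over which all nonsingular systems are solvable.
In particular, does the Gerstenhaber---Rothaus theorem hold for finite-dimensional Lie algebras?

A Lie algebra $H$ is {\it perfect} if $H=[H,H]$. A Lie algebra is {\it locally indicable}
if it has no nonzero finitely generated perfect subalgebras.
Let $\rho(L)$ be the set of elements of $L$ which some nonsingular system forces to vanish.
Thus Problem~1b asks when $\rho(L)=0$. We prove the following over every field.

\begin{itemize}
\item
All nonsingular {\it linear} systems are solvable over $L$ if and only if $L$ is locally
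indicable (Theorem~1). So the answer to Problem~1a is negative.
Two equations over a three-dimensional algebra are enough.
\item
The set $\rho(L)$ is a perfect ideal which contains every finitely generated perfect
subalgebra (Theorem~2). If $\dim L<\infty$, it is the last term of the derived series.
Hence the Gerstenhaber---Rothaus theorem holds exactly for the solvable algebras.
\item
The ideal $\rho(L)$ vanishes in the Cohn localization of $U(L)$ at the matrices that are
invertible modulo the augmentation ideal (Theorem~3).
It follows that, if $U(L)$ is an Ore domain, then $\rho(L)=0$ if and only if $L$ is
locally indicable.
\end{itemize}

This settles Problem~1a. It settles Problem~1b for linear systems over all Lie algebras,
and for arbitrary systems over Lie algebras of subexponential growth and over those in which
every subalgebra is finitely generated.
For arbitrary systems over an arbitrary $L$ we obtain the implications
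$$
L \mbox{ has no nonzero perfect subalgebra}
\ \Longrightarrow\ \rho(L)=0\ \Longrightarrow\ L\mbox{ is locally indicable}.
$$
We do not prove that the second one can always be reversed, see Remark~2.

The main tool is a linear counterpart of Howie's tower argument.
A consequence of a system is written with coefficients in an enveloping algebra.
Passing to the kernel of a homomorphism onto $\Bbbk$ plays the role of an infinite
cyclic covering. This step may create many new coefficients, but they occur only in
monomials of lower degree, so the process stops.
At the top of the tower we invert two matrices and compare two cocycles.

\section{Preliminaries}

\subsection{The ideal $\rho(L)$}

For a system $W=(w_i)$ over $L$, let $L_W$ be the quotient of $L*F(Z)$ by the ideal
generated by~$W$. The system is solvable over $L$ if and only if the canonical map
$L\to L_W$ is injective. By definition, $\rho(L)$ is the union of the kernels of these maps
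over all nonsingular~$W$. Infinite systems are allowed.
An element of such a kernel is a consequence of finitely many equations and finitely many
relations of~$L$. Therefore finite systems give the same set, and
\begin{equation}\label{Local}
\rho(L)=\bigcup\rho(H),
\end{equation}
where $H$ runs over the finitely generated subalgebras of $L$.
Applying a homomorphism $\varphi\colon L\to L'$ to the coefficients does not change
linear parts, so $\varphi(\rho(L))\subseteq\rho(L')$.

{\bf Lemma 1}.
a) The set $\rho(L)$ is the kernel of $L\to L_W$ for a suitable nonsingular~$W$.
In particular, it is an ideal.

b) For any nonsingular $W$, the preimage of $\rho(L_W)$ in $L$ is $\rho(L)$.

c) We have $\rho(L/\rho(L))=0$.

{\sc Proof}.
a) Take the union of all finite nonsingular systems, written in pairwise disjoint sets
of unknowns.

b) The preimage contains $\rho(L)$ by functoriality.
Conversely, let $W'$ be a nonsingular system over $L_W$ in new unknowns $Z'$.
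Lift it to $L*F(Z\cup Z')$. The linear parts of the lifts are independent modulo $\Bbbk Z$,
so together with $W$ they form a nonsingular system over~$L$.
The quotient defined by this system is $(L_W)_{W'}$.
Hence an element of $L$ that vanishes in $(L_W)_{W'}$ lies in $\rho(L)$.

c) For $W$ as in a), the algebra $L/\rho(L)$ is a subalgebra of $L_W$.
By b), it meets $\rho(L_W)$ trivially. Now apply functoriality to this inclusion.
\hfill $\square$

\subsection{Modules over enveloping algebras}

We write $\varepsilon\colon U(Q)\to\Bbbk$ for the augmentation and $\omega(Q)$ for its kernel.
The adjoint action of $u\in U(Q)$ on $x\in Q$ is denoted by $u\cdot x$.
Modules are left modules, and a free or injective $Q$-module means a free or injective
$U(Q)$-module. A {\it character} of $Q$ is a Lie homomorphism $Q\to\Bbbk$.
A {\it cocycle} is a linear map $c$ from $Q$ to a $Q$-module with $c([x,y])=xc(y)-yc(x)$.

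Let $H$ be a subalgebra of $Q$. By the Poincar\'e---Birkhoff---Witt theorem,
$U(Q)$ is a free $U(H)$-module on both sides.
So free $Q$-modules are free over $H$, injective $Q$-modules are injective over $H$,
and every $H$-module $K$ embeds into $U(Q)\otimes_{U(H)}K$.

{\bf Lemma 2}.
a) Let $I$ be an injective $Q$-module. Suppose that the rows of a matrix $(u_{ij})$
over $U(Q)$ have finite support and are left linearly independent.
Then for any $c_i\in I$ the system $\sum_j u_{ij}v_j=c_i$ has a solution in $I$.

b) Embed $Q$ into $\gl(U(Q))$ by left multiplications.
Then $\gl(U(Q))$ is an injective $Q$-module under the commutator action.

{\sc Proof}.
a) Sending the $i$th row to $c_i$ defines a homomorphism from a submodule of a free module
to $I$. Extend it to the whole free module, and take for $v_j$ the images of the basis vectors.

b) Put $U=U(Q)$. For any $Q$-module $X$, the module $X\otimes U$ with the diagonal action
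is freely generated by a basis of $X\otimes1$. Hence
$$
\Hom_U(X,\gl(U))\cong\Hom_U(X\otimes U,U)\cong\Hom_\Bbbk(X,U)
$$
naturally in $X$, and the last functor is exact.
\hfill $\square$

{\bf Lemma 3}.
Let $\chi$ be a character of $H$ with kernel $N$, and let $\partial\in H$, $\chi(\partial)=1$.
Suppose that elements $y_1,\ldots,y_m$ of a free $H$-module $E$ are linearly independent
modulo $\omega(H)E$. Then $\omega(N)E$ is an $H$-submodule, and the elements $\partial^ly_i$,
$l\geq0$, $1\leq i\leq m$, are linearly independent modulo $\omega(N)E$.

{\sc Proof}.
The subspace $\omega(N)U(H)$ is an ideal of $U(H)$ with quotient $\Bbbk[\partial]$.
So $\bar E=E/\omega(N)E$ is a free $\Bbbk[\partial]$-module, and
$\bar E/\partial\bar E=E/\omega(H)E$.
A nontrivial relation $\sum_ip_i(\partial)y_i=0$ in $\bar E$ can be divided by the largest
power of $\partial$ dividing all~$p_i$.
This gives a nontrivial relation modulo $\partial\bar E$, a contradiction.
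\hfill $\square$

\subsection{Flags}

A {\it flag of length} $r$ in a Lie algebra $Q$ is a chain $V$ of finite-dimensional subspaces
$V_r\subseteq V_{r-1}\subseteq\ldots\subseteq V_1\subseteq Q$.
Its {\it type} is the tuple $(\dim V_r,\ldots,\dim V_1)$.
Types of flags of length $r$ are well-ordered lexicographically. Put
$$
U[V]=\Bbbk+V_1+V_2^2+\ldots+V_r^r\subseteq U(Q),
$$
where $V_s^s$ is spanned by the products of $s$ elements of $V_s$.
Every finite subset of $U(Q)$ lies in some $U[V]$.

{\bf Lemma 4}.
Let $V$ be a flag of length $r$ in $H$. Let $\chi$ be a character of $H$ with kernel $N$
such that $\chi(V_1)\neq0$. Then there are $\partial\in H$ with $\chi(\partial)=1$ and
a flag $V'$ in $N$, of length $r$ and of smaller type, such that
$$
U[V]\subseteq\sum_{l\geq0}U[V']\partial^l.
$$

{\sc Proof}.
Let $e$ be the largest index with $\chi(V_e)\neq0$. Choose $\partial\in V_e$ with
$\chi(\partial)=1$ and put
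$$
V'_s=\begin{cases}
V_s, & s>e,\\
V_e\cap N, & s=e,\\
\sum\limits_{j=0}^r(\ad\partial)^j(V_1\cap N), & s<e.
\end{cases}
$$
This is a flag in $N$ of smaller type. For $s>e$ we have $V_s^s\subseteq U[V']$.

For $s\leq e$ we have $V_s=(V_s\cap N)\oplus\Bbbk\partial$.
So $V_s^s$ is spanned by words consisting of $t$ letters $a_1,\ldots,a_t\in V_s\cap N$
and $s-t$ letters $\partial$. If $t=e$, then $s=e$ and the word lies in $(V'_e)^e$.
If $t<e$, move all letters $\partial$ to the right by the rule
$\partial a=a\partial+[\partial,a]$. The result is a linear combination of words
$$
(\ad\partial)^{j_1}(a_1)\ldots(\ad\partial)^{j_t}(a_t)\,\partial^l,\qquad j_1,\ldots,j_t\leq r,
$$
and each of them lies in $U[V']\partial^l$.
\hfill $\square$

\section{Linear systems}

A system over $L$ is called {\it linear} if it has the form
\begin{equation}\label{Linear}
\sum_ju_{ij}\cdot z_j=h_i,\qquad u_{ij}\in U(L),\quad h_i\in L.
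\end{equation}
It is nonsingular if and only if the rows of the scalar matrix $(\varepsilon(u_{ij}))$
are linearly independent.

{\bf Lemma 5}.
Let $H$ be a finitely generated perfect subalgebra of $L$. For every $h\in H$ there is
a nonsingular linear system $W$ such that $h$ vanishes in $L_W$.

{\sc Proof}.
Let $x_1,\ldots,x_n$ generate $H$. Then $\omega(H)=\sum_jx_jU(H)$.
Since $H$ is perfect, $\omega(H)=\omega(H)^2=\sum_jx_j\omega(H)$. So we can write
$$
x_k=\sum_jx_jv_{jk},\qquad v_{jk}\in\omega(H).
$$
Also $H=\omega(H)\cdot H=\sum_j[x_j,H]$, so $h=\sum_j[x_j,h_j]$ for some $h_j\in H$.
The system
$$
z_j-\sum_kv_{jk}\cdot z_k=h_j,\qquad j=1,\ldots,n,
$$
is nonsingular. Apply $\ad x_j$ to the $j$th equation and sum over $j$.
The left-hand side becomes $\sum_jx_j\cdot z_j-\sum_kx_k\cdot z_k=0$,
and the right-hand side becomes~$h$.
\hfill $\square$

{\bf Example}.
Let $L$ have a basis $e_1,e_2,e_3$ with $[e_1,e_2]=e_3$, $[e_2,e_3]=e_1$, $[e_3,e_1]=e_2$.
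Consider the nonsingular system
\begin{align*}
[e_2,z_3]-[e_3,z_2]-z_1&=e_2,\\
[e_3,z_1]-[e_1,z_3]-z_2&=0,\\
[e_1,z_2]-[e_2,z_1]-z_3&=0.
\end{align*}
Apply $\ad e_i$ to the $i$th equation and add. By the Jacobi identity the left-hand sides
cancel, so $e_3=0$, and then $e_1=e_2=0$.
Eliminating $z_3$ by the last equation, we get a nonsingular system of two equations
in two unknowns which has no solution in any Lie algebra containing~$L$.

{\bf Theorem 1}.
For a Lie algebra $L$ over any field, the following are equivalent:

a) $L$ is locally indicable;

b) elements of a free $L$-module $E$ that are linearly independent over $\Bbbk$ modulo
$\omega(L)E$ are linearly independent over $U(L)$;

c) every nonsingular linear system is solvable over $L$.

{\sc Proof}.
a)$\Rightarrow$b). Fix $r$. We prove the following statement by induction on the type of~$V$.
{\it Let $Q$ be a subalgebra of $L$, let $V$ be a flag of length $r$ in $Q$, and let
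$y_1,\ldots,y_m\in E$ be independent modulo $\omega(Q)E$.
If $\sum_iu_iy_i=0$ with $u_i\in U[V]$, then all $u_i$ are zero.}
The case $Q=L$ is~b).

If $V_1=0$, the $u_i$ are scalars and the statement is clear.
Otherwise the subalgebra $H$ generated by $V_1$ is not perfect, so it has a nonzero
character $\chi$, and $\chi(V_1)\neq0$.
Take $N$, $\partial$ and $V'$ as in Lemma~4, and write $u_i=\sum_lu_{il}\partial^l$
with $u_{il}\in U[V']$.
The module $E$ is free over $H$, and the $y_i$ are independent modulo
$\omega(H)E\subseteq\omega(Q)E$.
By Lemma~3, the elements $\partial^ly_i$ are independent modulo $\omega(N)E$.
Since $\sum_{i,l}u_{il}(\partial^ly_i)=0$, the inductive hypothesis for $N$ and $V'$
gives $u_{il}=0$.

b)$\Rightarrow$c). If~\eqref{Linear} is nonsingular, then by b) the rows of $(u_{ij})$
are left linearly independent over $U(L)$.
By Lemma~2, the system has a solution in $\gl(U(L))\supseteq L$.

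c)$\Rightarrow$a). This is Lemma~5.
\hfill $\square$

{\bf Corollary 1}.
If $\rho(L)=0$, then every nonsingular system over $L$ has a solution in a locally
indicable Lie algebra containing $L$.

{\sc Proof}.
The system $W$ has a solution in $\widetilde L=L_W/\rho(L_W)$.
By Lemma~1, $L$ embeds into $\widetilde L$ and $\rho(\widetilde L)=0$.
By Lemma~5, $\widetilde L$ is locally indicable.
\hfill $\square$

\section{Arbitrary systems}

\subsection{The obstruction is a perfect ideal}

The next lemma adapts the wreath product method used for groups, see, e.g.,~\cite{KMR}.

{\bf Lemma 6}.
Let $K$ be an abelian ideal of $L$. If $\rho(L/K)=0$, then $\rho(L)=0$.

{\sc Proof}.
Put $Q=L/K$ and let $W=(w_i)$ be a nonsingular system over $L$.
By Corollary~1, the induced system over $Q$ has a solution $s=(s_j)$ in a locally
indicable algebra $\widetilde Q\supseteq Q$.

Embed the $Q$-module $K$ into $U(\widetilde Q)\otimes_{U(Q)}K$, and embed the latter
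into an injective $\widetilde Q$-module~$I$.
Then $I$ is injective over $Q$, so $H^2(Q,I)=0$.
Hence the extension of $Q$ by $I$ obtained from $L$ by pushout along $K\to I$ splits.
This gives an embedding
$$
L\subseteq I\rtimes Q\subseteq I\rtimes\widetilde Q
$$
compatible with the projections to $\widetilde Q$.

We look for a solution of the form $z_j=s_j+v_j$ with $v_j\in I$.
Since $I$ is an abelian ideal,
$$
w_i(s+v)=w_i(s)+\sum_ju_{ij}v_j
$$
for some $u_{ij}\in U(\widetilde Q)$ independent of $v$.
A bracket contributes only elements of $\omega(\widetilde Q)$ to the $u_{ij}$,
so $\varepsilon(u_{ij})$ is the coefficient of $z_j$ in $\bar w_i$.
By the choice of $s$, we have $w_i(s)\in I$.
By Theorem~1b for $\widetilde Q$, the rows of $(u_{ij})$ are left linearly independent.
By Lemma~2a, there are $v_j\in I$ with $w_i(s+v)=0$ for all~$i$.
\hfill $\square$

{\bf Theorem 2}.
For every Lie algebra $L$, the ideal $\rho(L)$ is perfect and contains all finitely
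generated perfect subalgebras of $L$.

{\sc Proof}.
The second assertion is Lemma~5. Put $K=\rho(L)$.
By Lemma~1c we have $\rho(L/K)=0$, so $\rho(L/[K,K])=0$ by Lemma~6.
The image of $K$ in $L/[K,K]$ lies in $\rho(L/[K,K])$. Thus $K=[K,K]$.
\hfill $\square$

{\bf Corollary 2}.
a) If no finitely generated subalgebra of $L$ has a nonzero perfect ideal, then all nonsingular
systems are solvable over $L$. This applies to every locally residually solvable algebra.

b) If all subalgebras of $L$ are finitely generated, then $\rho(L)$ is the largest perfect
subalgebra of $L$.

c) If $L$ is finite-dimensional, then $\rho(L)$ is the last term of its derived series.
So all nonsingular systems are solvable over $L$ if and only if $L$ is solvable.

{\sc Proof}.
Part a) follows from Theorem~2 and~\eqref{Local}.
Part b) is immediate from Theorem~2, and c) is a special case of~b).
\hfill $\square$

\subsection{The obstruction vanishes in the Cohn localization}

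Call a homomorphism $\lambda\colon U(L)\to R$ of unital associative algebras {\it inverting}
if $\lambda(A)$ is invertible over $R$ for every square matrix $A$ over $U(L)$
with $\varepsilon(A)$ invertible over~$\Bbbk$.
The universal such homomorphism is the Cohn localization~\cite{Cohn}.
For its use with group rings see~\cite{FV}.
The following theorem bounds the consequences of nonlinear systems by linear algebra over $U(L)$.

{\bf Theorem 3}.
If $\lambda\colon U(L)\to R$ is inverting, then $\lambda(\rho(L))=0$.

{\sc Proof}.
Put $P=L*F(Z)$. Extend $\lambda$ to $U(P)$ by sending $Z$ to zero.
The retraction $U(P)\to U(L)$ preserves the augmentation, so the extension is inverting as well.

Let $E$ be the free $P$-module with basis $dz$, $z\in Z$.
The homomorphism $P\to E\rtimes P$ given by $x\mapsto(0,x)$ for $x\in L$ and
$z\mapsto(dz,z)$ for $z\in Z$ has the form $w\mapsto(dw,w)$.
Here $d\colon P\to E$ is a cocycle with $d(L)=0$.
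Under the identification $E/\omega(P)E=\Bbbk Z$, the class of $dw$ is $\bar w$.

Fix $r$. We prove the following claim by induction on the type of $V$.

{\it Let $Q$ be a subalgebra of $P$ and $V$ a flag of length $r$ in $Q$.
Let $y_1,\ldots,y_m\in Q$ be such that $dy_1,\ldots,dy_m$ are linearly independent modulo
$\omega(Q)E$. If $f=\sum_iu_i\cdot y_i$ with $u_i\in U[V]$ and $df=0$, then $\lambda(f)=0$.}

The claim implies the theorem. Indeed, an element $f\in L$ that vanishes in $L_W$ has the form
$\sum_iu_i\cdot w_i$ with $u_i\in U(P)$, and $df=0$.
If $W$ is nonsingular, the $dw_i$ are independent modulo $\omega(P)E$,
so the claim applies with $Q=P$.

Let $H\subseteq Q$ be generated by $V_1$ and $y_1,\ldots,y_m$.
Then $f\in H$, the module $E$ is free over $H$, and the $dy_i$ are independent modulo $\omega(H)E$.

{\it Case 1: some nonzero character $\chi$ of $H$ vanishes on all $y_i$.}
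Then $\chi(V_1)\neq0$. Take $N$, $\partial$ and $V'$ as in Lemma~4 and write
$u_i=\sum_lu_{il}\partial^l$ with $u_{il}\in U[V']$. We get
$$
f=\sum_{i,l}u_{il}\cdot y_{il},\qquad y_{il}=(\ad\partial)^l(y_i)\in N.
$$
For $y\in N$ we have
$$
d[\partial,y]=\partial\,dy-y\,d\partial\equiv\partial\,dy\pmod{\omega(N)E}.
$$
As $\omega(N)E$ is an $H$-submodule, it follows that $dy_{il}\equiv\partial^l\,dy_i$.
By Lemma~3, the $dy_{il}$ are independent modulo $\omega(N)E$.
The inductive hypothesis for $N$ and $V'$ gives $\lambda(f)=0$.

{\it Case 2: there is no such character.}
This case includes $V_1=0$ and does not use the inductive hypothesis.
We have $H=[H,H]+\sum_i\Bbbk y_i$. Subtracting linear combinations of the $y_i$ from
a basis of $V_1$, we find $x_1,\ldots,x_n\in[H,H]$ which generate $H$ together with the~$y_i$.

Choose a linear map $E/\omega(H)E\to\Bbbk^m$ sending the classes of the $dy_i$ to the
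standard basis. Since $E$ is free over $H$, it lifts to a homomorphism of $H$-modules
$\pi\colon E\to U(H)^m$. We write elements of $U(H)^m$ as rows.
Let $A$ be the matrix with rows $\pi(dy_1),\ldots,\pi(dy_m)$.
Then $\varepsilon(A)$ is the identity matrix, so $\lambda(A)$ is invertible.
Let $\mathbf y$ be the column with entries $\lambda(y_1),\ldots,\lambda(y_m)$, and define
\begin{equation}\label{Cocycle}
c\colon H\to R,\qquad c(x)=\lambda(x)-\lambda(\pi(dx))\,\lambda(A)^{-1}\,\mathbf y.
\end{equation}
Regard $R$ as an $H$-module via left multiplication by $\lambda(H)$.
Both terms in~\eqref{Cocycle} are cocycles, so $c$ is a cocycle.
By the definition of $A$, we have $c(y_i)=0$ for all $i$.

The cocycle identity now gives
$$
c(H)\subseteq\sum_k\lambda(U(H))\,c(x_k),\qquad
c([H,H])\subseteq\sum_k\lambda(\omega(H))\,c(x_k).
$$
In particular, $c(x_j)=\sum_k\lambda(v_{jk})c(x_k)$ with $v_{jk}\in\omega(H)$.
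The matrix $(\delta_{jk}-v_{jk})$ has identity augmentation, so its image under $\lambda$
is invertible. Hence all $c(x_j)$ are zero, and $c=0$.
Since $df=0$, formula~\eqref{Cocycle} gives $\lambda(f)=c(f)=0$.
\hfill $\square$

{\bf Theorem 4}.
Suppose that $U(L)$ is an Ore domain. Then all nonsingular systems are solvable over $L$
if and only if $L$ is locally indicable.

{\sc Proof}.
Necessity is Lemma~5. Let $L$ be locally indicable, and let $D$ be the division ring of
left fractions of $U(L)$. Take a square matrix $A$ over $U(L)$ with $\varepsilon(A)$ invertible.
By Theorem~1b, its rows are left linearly independent over $U(L)$.
Clearing denominators shows that they are left linearly independent over $D$,
so $A$ is invertible over~$D$.
Thus the embedding $U(L)\to D$ is inverting, and $\rho(L)=0$ by Theorem~3.
\hfill $\square$

{\bf Corollary 3}.
Suppose that all finitely generated subalgebras of $L$ have subexponential growth.
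Then $\rho(L)$ is the smallest ideal of $L$ with locally indicable quotient.

{\sc Proof}.
The algebra $L/\rho(L)$ is locally indicable by Lemmas~1c and~5.
Let $Q$ be any locally indicable quotient of $L$.
Its finitely generated subalgebras have subexponential growth.
By M.~Smith's theorem~\cite{Smith}, the enveloping algebra of a finitely generated Lie algebra
of subexponential growth has subexponential growth.
So $U(Q)$ contains no free associative subalgebra of rank two.
A domain with this property is an Ore domain~\cite{Jat}.
By Theorem~4 we have $\rho(Q)=0$, hence $\rho(L)$ lies in the kernel of $L\to Q$.
\hfill $\square$

{\bf Remark 1}.
For groups, no condition is needed in the finite case~\cite{GR}, so local indicability
is far from necessary. For Lie algebras it is always necessary.
The reason is visible in Lemma~5: the adjoint action is additive, so a linear dependence
over $U(L)$ between the left-hand sides of equations gives a relation between the constants
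which involves no unknowns.

{\bf Remark 2}.
We do not know whether $\rho(L)=0$ for every locally indicable Lie algebra~$L$.
If a counterexample exists, then by~\eqref{Local} a finitely generated one does.
By Theorems~2--4 it must have a nonzero perfect ideal that vanishes in the Cohn localization,
and its enveloping algebra cannot be an Ore domain.
By Theorem~1, a system witnessing the failure cannot be linear.

\end{document}
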